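\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=27truemm,bottom=21truemm,left=26truemm,right=26truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theor}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\op}{\mathrm{op}}
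\newcommand{\high}{\mathrm{high}}
\newcommand{\low}{\mathrm{low}}

\title[Comparing Newton-Okounkov polytopes of Schubert varieties]{A short proof of the comparison theorem for Newton-Okounkov polytopes of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita and Oya showed that the string parametrization and the Kashiwara embedding of a Demazure crystal record the orders of vanishing of a perfect basis along two flags of Schubert varieties. They assumed that the basis is positive both for the action of the Chevalley generators and for certain products. In this paper, we give a short proof of their theorem which needs only the first assumption. The representation theory of $\mathfrak{sl}_2(\C)$ yields a divisibility relation between the monomials of a basis element and those of the head of its crystal string, and the theorem follows from this relation by one induction on the length. Compatibility of the basis with Demazure modules, which the original proof has to establish beforehand, comes out of the same induction.
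\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Newton-Okounkov bodies \cite{KK, LM, Oko1} are convex bodies that describe the values of a valuation on the sections of the powers of a line bundle. On a Schubert variety, a reduced word provides coordinates, and one obtains valuations by taking either the highest or the lowest term of a polynomial in these coordinates. The highest terms lead to crystal bases: they produce the Littelmann string polytopes by Kaveh \cite{Kav}, and the Nakashima-Zelevinsky polyhedral realizations by Fujita-Naito \cite{FN}. The lowest terms measure orders of vanishing along flags of Schubert subvarieties. Answering a question of Kaveh, Fujita and Oya \cite{FO1} proved that the two kinds of valuations give the same polytopes. The purpose of this paper is to prove their theorem more simply, and under a weaker hypothesis.

To state it, let $G$ be a connected, simply-connected complex semisimple group with Borel subgroup $B$, Weyl group $W$, and Chevalley generators $e_i, f_i, h_i$, $i \in I$. Given a reduced word $\bi = (i_1, \ldots, i_r)$ for $w \in W$, put $w_{\ge k} \coloneqq s_{i_k} \cdots s_{i_r}$ and $w_{\le k} \coloneqq s_{i_1} \cdots s_{i_k}$. The Schubert variety $X(w) \subset G/B$ contains the two flags
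\[
X(w) \supset X(w_{\ge 2}) \supset \cdots \supset X(w_{\ge r}) \supset X(e), \qquad
X(w) \supset X(w_{\le r-1}) \supset \cdots \supset X(w_{\le 1}) \supset X(e).
\]
Successive orders of vanishing along them define $\Z^r$-valued valuations $v_{X(w_{\ge \bullet})}$ and $v_{X(w_{\le \bullet})}$ on $\C(X(w))$ (see Section 2).

Let $U^-$ be the maximal unipotent subgroup opposite to $B$, and $\bB = \{\Xi(b) \mid b \in \cB(\infty)\}$ a perfect basis of $\C[U^-]$ (Definition \ref{d:perfect}). Two positivity properties are assumed in \cite{FO1}: for all $i \in I$ and $b \in \cB(\infty)$,
\begin{enumerate}
\item[(i)] $(-f_i) \cdot \Xi(b)$ has nonnegative real coefficients in the basis $\bB$;
\item[(ii)] the product $\Xi(\tilde{f}_i b_\infty)\, \Xi(b)$ has nonnegative real coefficients in the basis $\bB$.
\end{enumerate}
For a dominant integral weight $\lambda$, the basis $\bB$ induces sections $\Xi_{\lambda, w}(b)$ of the line bundle $\cL_\lambda$ on $X(w)$, indexed by the Demazure crystal $\cB_w(\lambda)$. Let $\tau_\lambda$ be the section of lowest weight, and let $\op$ denote the reversal of the coordinates of $\R^r$. Our main result is the theorem of \cite{FO1} with the assumption (ii) removed.

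\begin{theor}
Assume that $\bB$ has the property {\rm (i)}. Then the sections $\Xi_{\lambda, w}(b)$, $b \in \cB_w(\lambda)$, form a basis of $H^0(X(w), \cL_\lambda)$, and they have the following values.
\begin{enumerate}
\item[{\rm (1)}] $v_{X(w_{\ge \bullet})}(\Xi_{\lambda, w}(b)/\tau_\lambda)^{\op} = \Psi_{\bi}(b)$, where $\Psi_{\bi}$ is the Kashiwara embedding.
\item[{\rm (2)}] $v_{X(w_{\le \bullet})}(\Xi_{\lambda, w}(b)/\tau_\lambda)^{\op} = \Phi_{\bi}(b)$, where $\Phi_{\bi}$ is the string parametrization.
\end{enumerate}
\end{theor}

\begin{coro}
After the coordinates are reversed, the Newton-Okounkov body of $(X(w), \cL_\lambda, \tau_\lambda)$ becomes
\begin{enumerate}
\item[{\rm (1)}] the Nakashima-Zelevinsky polyhedral realization of $\cB_w(\lambda)$, for the valuation $v_{X(w_{\ge \bullet})}$;
\item[{\rm (2)}] the string polytope of $\cB_w(\lambda)$, for the valuation $v_{X(w_{\le \bullet})}$.
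\end{enumerate}
\end{coro}

The proof rests on one observation. Let $a = \varepsilon_i(b)$, so that $b_0 = \tilde{e}_i^a b$ is the head of the $i$-string through $b$. Then, in the coordinates given by $\bi$,
\begin{center}
\emph{every monomial of $\Xi(b)$ is divisible by a monomial of $\Xi(b_0)$.}
\end{center}
Indeed, $\Xi(b_0)$ generates an irreducible $\mathfrak{sl}_2(\C)$-module, and the opposite extremal weight space of this module is again spanned by an element of $\bB$. Applying (i) to that element, we find that all monomials of $\Xi(b)$ appear in $e_i^a \cdot \Xi(b_0)$; and $e_i$ can only increase exponents. Given this divisibility, the lowest term of $\Xi(b)$ is found in a few lines.

Let us compare this with earlier work. The proof in \cite{FO1} has two stages. It first shows that $\bB$ is compatible with Demazure modules, by descending inductions along isotypic filtrations \cite[Propositions 3.16 and 4.4]{FO1}, and deduces that $\bB$ induces a basis of $\C[U^- \cap X(w)]$. It then expands products in that basis by means of (ii), and runs an induction along a total order on the crystal inside an induction on $r$. Here the first stage, the products, and the inner induction are all absent. We keep from \cite{FO1} the idea that (i) prevents cancellation of monomials. The use of $\mathfrak{sl}_2(\C)$ along strings goes back to Kashiwara's study of Demazure modules \cite{Kas2}, and it is combined with (i) in the first stage of \cite{FO1}; what is new is that it controls the lowest terms. The three lemmas of Section 3 are known, and are reproved so that no result of \cite{FN, FO1, Kav} is assumed.

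Before \cite{FO1}, Okounkov \cite{Oko2} had treated the symplectic flag variety with a particular reduced word. Afterwards, Harada-Yang \cite{HY} obtained a similar coincidence of polytopes for Bott-Samelson varieties, under a condition on the word and the line bundle, by comparing volumes. Fujita-Oya \cite{FO2} went on to relate the polytopes above to cluster structures.

The paper is arranged as follows. Section 2 defines the valuations, and Section 3 collects what we need about perfect bases. In Section 4, we prove the divisibility relation. The Theorem and the Corollary are deduced in Section 5.

\section{Valuations on Schubert varieties}

Let $\mathfrak{u}^-$ be the Lie algebra of $U^-$. We identify $\C[U^-]$ with the graded dual of $U(\mathfrak{u}^-)$ in the usual way. For $\sigma \in \C[U^-]$ and a word $\bi = (i_1, \ldots, i_r)$, Taylor's formula then reads
\begin{equation}\label{e:Taylor}
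P_{\bi}(\sigma) \coloneqq \sigma(\exp(t_1 f_{i_1}) \cdots \exp(t_r f_{i_r})) = \sum_{\bc \in \Z_{\ge 0}^r} \langle \sigma, f^{(\bc)} \rangle\, t_1^{c_1} \cdots t_r^{c_r},
\qquad f^{(\bc)} \coloneqq \frac{f_{i_1}^{c_1} \cdots f_{i_r}^{c_r}}{c_1! \cdots c_r!}.
\end{equation}
Denote by $S_{\bi}(\sigma) \subset \Z_{\ge 0}^r$ the set of exponents of the nonzero terms of this polynomial. We say that $\sigma$ has weight $\mu = -\sum_j d_j \alpha_j$ if it lies in the dual of $U(\mathfrak{u}^-)_\mu$, where the $\alpha_j$ are the simple roots. In this case $P_{\bi}(\sigma)$ is homogeneous of degree $\sum_j d_j$.

Write $D_i$ for the action of $-f_i$ on $\C[U^-]$, so that $\langle D_i \sigma, x \rangle = \langle \sigma, f_i x \rangle$. Write $\ast$ for the involution of $\C[U^-]$ dual to the anti-automorphism of $U(\mathfrak{u}^-)$ that fixes every $f_i$. With $\bi_{\ge 2} \coloneqq (i_2, \ldots, i_r)$, formula \eqref{e:Taylor} gives
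\begin{gather}
P_{\bi}(D_{i_1} \sigma) = \frac{\partial}{\partial t_1} P_{\bi}(\sigma), \qquad P_{\bi}(\sigma)|_{t_1 = 0} = P_{\bi_{\ge 2}}(\sigma)(t_2, \ldots, t_r), \label{e:derivative}\\
S_{\bi^{\op}}(\sigma^\ast) = S_{\bi}(\sigma)^{\op}. \label{e:reverse}
\end{gather}

Now let $\bi$ be a reduced word for $w$. The variety $X(w)$ is normal, and the morphism
\[
\C^r \rightarrow X(w), \quad (t_1, \ldots, t_r) \mapsto \exp(t_1 f_{i_1}) \cdots \exp(t_r f_{i_r}) \bmod B,
\]
is birational \cite[Part II, Chapters 13 and 14]{Jan}. Thus $\C(X(w)) = \C(t_1, \ldots, t_r)$. If $U^-$ is viewed as an open subset of $G/B$, then $P_{\bi}(\sigma)$ is the restriction of $\sigma$ to $U^- \cap X(w)$.

\begin{defi}\label{d:valuations}
Order $\Z^r$ lexicographically, comparing first coordinates first. For a nonzero polynomial $P \in \C[t_1, \ldots, t_r]$ with set of exponents $S$, put
\[
v_{\bi}^{\high}(P) \coloneqq -\max S, \quad v_{\bi}^{\low}(P) \coloneqq \min S, \quad
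\tilde{v}_{\bi}^{\high}(P) \coloneqq -\max (S^{\op}), \quad \tilde{v}_{\bi}^{\low}(P) \coloneqq \min (S^{\op}).
\]
Each of these extends to a valuation on $\C(X(w))$ by $v(P/Q) \coloneqq v(P) - v(Q)$.
\end{defi}

The hyperplane $t_1 = 0$ maps birationally to the divisor $X(w_{\ge 2})$. The local ring of this divisor is a discrete valuation ring, hence a maximal proper subring of $\C(X(w))$, and so it equals the local ring of the hyperplane. The same holds for $t_r = 0$ and $X(w_{\le r-1})$. Iterating, we see that the flag valuations, taken as in \cite{FO1} with the $t_k$ as local equations, are
\begin{equation}\label{e:flags}
v_{X(w_{\ge \bullet})} = v_{\bi}^{\low} \quad \text{and} \quad v_{X(w_{\le \bullet})} = \tilde{v}_{\bi}^{\low}.
\end{equation}

Let $V(\lambda)$ be the irreducible $G$-module with highest weight vector $v_\lambda$ of weight $\lambda$. The surjection $U(\mathfrak{u}^-) \rightarrow V(\lambda)$, $x \mapsto x v_\lambda$, has kernel $\sum_j U(\mathfrak{u}^-) f_j^{\langle \lambda, h_j \rangle + 1}$ (see \cite[\S 21.4]{Hum}). Its transpose therefore identifies
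\begin{equation}\label{e:module}
V(\lambda)^\ast = \{\sigma \in \C[U^-] \mid D_j^{\langle \lambda, h_j \rangle + 1} (\sigma^\ast) = 0 \text{ for all } j \in I\}.
\end{equation}
On this module $f_i$ acts as $-D_i$, and $h_i$ multiplies an element of weight $\mu$ by $-\langle \lambda + \mu, h_i \rangle$. By the Borel-Weil theorem $V(\lambda)^\ast = H^0(G/B, \cL_\lambda)$, and \eqref{e:module} sends a section $s$ to the function $s/\tau_\lambda$, where $\tau_\lambda$ is the lowest weight vector with $\langle \tau_\lambda, v_\lambda \rangle = 1$. The restriction map to $H^0(X(w), \cL_\lambda)$ is surjective, and it is dual to the inclusion of the Demazure module $V_w(\lambda)$ in $V(\lambda)$ \cite[Part II, Chapter 14]{Jan}.

\begin{defi}\label{d:body}
For one of the valuations $v$ above, take the smallest closed cone in $\R \times \R^r$ containing the points $(k, v(s/\tau_\lambda^k))$, where $k > 0$ and $0 \neq s \in H^0(X(w), \cL_\lambda^{\otimes k})$. Its slice at height $1$ is the \emph{Newton-Okounkov body} $\Delta(X(w), \cL_\lambda, v, \tau_\lambda)$.
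\end{defi}

\section{Crystal bases and perfect bases}

For $0 \neq \sigma \in \C[U^-]$, let $\varepsilon_i(\sigma)$ be the largest $n$ with $D_i^n \sigma \neq 0$.

\begin{defi}[{See \cite[Definition 5.30]{BK} and \cite[Definition 3.2]{FO1}}]\label{d:perfect}
A basis $\bB$ of $\C[U^-]$ is \emph{perfect} if it consists of weight vectors, contains $1$, is stable under $\ast$, and admits injective maps $\tilde{e}_i \colon \bB \setminus \Ker D_i \rightarrow \bB$, $i \in I$, such that
\begin{equation}\label{e:perfect}
D_i \xi \in \C^\times \tilde{e}_i \xi + \Ker D_i^{\varepsilon_i(\xi) - 1}.
\end{equation}
We say that $\xi \in \bB$ \emph{occurs} in $\sigma$ if its coefficient in the expansion of $\sigma$ is nonzero.
\end{defi}

\begin{lem}[{cf.\ \cite[\S 2.3]{BKK}}]\label{l:kernel}
Let $\bB$ be a perfect basis, $i \in I$, and $n \ge 0$.
\begin{enumerate}
\item[{\rm (1)}] If $\xi \in \bB$ and $\varepsilon_i(\xi) = n$, then $D_i^n \xi \in \C^\times \tilde{e}_i^n \xi$. Distinct such $\xi$ give distinct $\tilde{e}_i^n \xi$.
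\item[{\rm (2)}] The subspaces $\Ker D_i^n$ and $V(\lambda)^\ast$ are spanned by the elements of $\bB$ that they contain.
\end{enumerate}
\end{lem}

\begin{proof}
For $n > 0$, condition \eqref{e:perfect} gives $D_i^n \xi \in \C^\times D_i^{n-1} \tilde{e}_i \xi$, and hence $\varepsilon_i(\tilde{e}_i \xi) = n - 1$. Part (1) follows by induction and the injectivity of $\tilde{e}_i$. If $m$ is the largest value of $\varepsilon_i$ on the elements occurring in $\sigma \neq 0$, then $D_i^m \sigma \neq 0$ by (1). This proves (2) for $\Ker D_i^n$, and the case of $V(\lambda)^\ast$ follows from \eqref{e:module} and $\bB^\ast = \bB$.
\end{proof}

The statement of the Theorem involves Kashiwara's crystal $\cB(\infty)$, with its operators $\tilde{e}_i, \tilde{f}_i$, its element $b_\infty$ of weight $0$, and its involution $\ast$. We use the following standard facts about it.
\begin{enumerate}
\item[(a)] Every perfect basis has a labeling $\bB = \{\Xi(b) \mid b \in \cB(\infty)\}$ that respects the weights and the maps $\varepsilon_i$, $\tilde{e}_i$ \cite[Main Theorem 5.37]{BK}.
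\item[(b)] The upper global basis $\{G^{\rm up}(b)\}$ is perfect, and $G^{\rm up}(b)^\ast = G^{\rm up}(b^\ast)$; see \cite[Proposition 5.3.1]{Kas1} and \cite[Theorem 2.1.1]{Kas2}.
\item[(c)] The Demazure crystal $\cB_w(\infty) \coloneqq \{\tilde{f}_{i_1}^{c_1} \cdots \tilde{f}_{i_r}^{c_r} b_\infty \mid \bc \in \Z_{\ge 0}^r\}$ depends only on $w$, satisfies $\tilde{e}_j \cB_w(\infty) \subset \cB_w(\infty) \cup \{0\}$ for all $j$, and equals $\cB(\infty)$ if $w$ is the longest element \cite[\S 3.2]{Kas2}.
\item[(d)] The Demazure crystal $\cB_w(\lambda)$ is identified with $\{b \in \cB_w(\infty) \mid \varepsilon_j(b^\ast) \le \langle \lambda, h_j \rangle \text{ for all } j \in I\}$; see \cite[\S 3.2]{Kas2} and \cite[\S 8]{Kas3}.
\end{enumerate}

Write $\tilde{e}_i^{\max} b \coloneqq \tilde{e}_i^{\varepsilon_i(b)} b$. For $b \in \cB(\infty)$ and $b_0 = \tilde{e}_{i_1}^{\max} b$, we have
\begin{equation}\label{e:step}
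b \in \cB_w(\infty) \Longleftrightarrow b_0 \in \cB_{w_{\ge 2}}(\infty), \qquad \text{and} \qquad S_{\bi}(\Xi(b_0)) = \{0\} \times S_{\bi_{\ge 2}}(\Xi(b_0)).
\end{equation}
The first assertion follows from (c), and the second from \eqref{e:derivative} and $D_{i_1} \Xi(b_0) = 0$.

\begin{defi}[{See \cite{Lit, NZ} and \cite[Definitions 3.22 and 3.24]{FO1}}]\label{d:string}
The \emph{string parametrization} $\Phi_{\bi}$ is defined recursively, starting from the empty sequence for the empty word, and the \emph{Kashiwara embedding} $\Psi_{\bi}$ is obtained from it by the involution:
\[
\Phi_{\bi}(b) \coloneqq (\varepsilon_{i_1}(b), \Phi_{\bi_{\ge 2}}(\tilde{e}_{i_1}^{\max} b)), \qquad \Psi_{\bi}(b) \coloneqq \Phi_{\bi^{\op}}(b^\ast).
\]
The \emph{string polytope} $\Delta_{\bi}^{(\lambda, w)}$ is the slice at height $1$ of the smallest closed cone containing the points $(k, \Phi_{\bi}(b))$, where $k > 0$ and $b \in \cB_w(k\lambda)$. Using $\Psi_{\bi}$ instead, one obtains the \emph{Nakashima-Zelevinsky polyhedral realization} $\widetilde{\Delta}_{\bi}^{(\lambda, w)}$.
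\end{defi}

By \eqref{e:step} and induction, $\Phi_{\bi}$ is injective on $\cB_w(\infty)$. It computes the highest terms of any perfect basis.

\begin{lem}[{cf.\ \cite[Theorem 4.1]{Kav}}]\label{l:highest}
If $b \in \cB_w(\infty)$, then $S_{\bi}(\Xi(b))$ is nonempty, and its maximum is $\Phi_{\bi}(b)$.
\end{lem}

\begin{proof}
This is clear for $r = 0$. For $r > 0$, let $a = \varepsilon_{i_1}(b)$ and $b_0 = \tilde{e}_{i_1}^a b$. By \eqref{e:step} and induction, $P_{\bi}(\Xi(b_0))$ is a nonzero polynomial in $t_2, \ldots, t_r$ with highest exponent $\Phi_{\bi_{\ge 2}}(b_0)$. By \eqref{e:derivative} and Lemma \ref{l:kernel} (1), it is a nonzero multiple of $(\partial/\partial t_1)^a P_{\bi}(\Xi(b))$. The assertion follows.
\end{proof}

The next lemma only serves to match the involution of $\bB$ with the one in (d) and Definition \ref{d:string}. The argument is that of \cite[Proposition 3.11]{FO1}.

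\begin{lem}\label{l:star}
Every perfect basis satisfies $\Xi(b)^\ast = \Xi(b^\ast)$.
\end{lem}

\begin{proof}
Let $\bi$ be a reduced word for the longest element. Lemma \ref{l:highest}, applied to both bases, shows that $G^{\rm up}(b)$ occurs in $\Xi(b)$, and that $\Phi_{\bi}(b') \le \Phi_{\bi}(b)$ whenever $G^{\rm up}(b')$ occurs in $\Xi(b)$. Write $\Xi(b)^\ast = \Xi(b^\star)$. Then $G^{\rm up}(b^\ast)$ occurs in $\Xi(b^\star)$, so $\Phi_{\bi}(b^\ast) \le \Phi_{\bi}(b^\star)$. Since $\ast$ and $\star$ both permute the finitely many elements of each weight, all these inequalities are equalities.
\end{proof}

\section{Perfect bases with a positivity property}

In this section, $\bB$ is a perfect basis with the property (i). In other words, the cone $\R_{\ge 0} \bB$ of nonnegative linear combinations of $\bB$ is stable under every $D_i$. The number
\[
\langle \xi, f_{i_1}^{c_1} \cdots f_{i_r}^{c_r} \rangle = \langle D_{i_r}^{c_r} \cdots D_{i_1}^{c_1} \xi, 1 \rangle
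\]
is the coefficient of $1 \in \bB$ in $D_{i_r}^{c_r} \cdots D_{i_1}^{c_1} \xi$. Hence the polynomials $P_{\bi}(\xi)$, $\xi \in \bB$, have nonnegative coefficients (cf.\ \cite[Proposition 4.7]{FO1}), and so
\begin{equation}\label{e:nocancel}
S_{\bi}(\xi) \subset S_{\bi}(\sigma) \quad \text{whenever $\xi \in \bB$ occurs in $\sigma \in \R_{\ge 0} \bB$.}
\end{equation}

\begin{prop}\label{p:divisibility}
Let $b \in \cB(\infty)$, $i \in I$, and $b_0 = \tilde{e}_i^{\max} b$. Then $S_{\bi}(\Xi(b)) \subset S_{\bi}(\Xi(b_0)) + \Z_{\ge 0}^r$.
\end{prop}

\begin{proof}
Put $a \coloneqq \varepsilon_i(b)$ and $\xi_0 \coloneqq \Xi(b_0)$. Choose $\lambda$ so dominant that $\xi_0 \in V(\lambda)^\ast$ and $\ell \coloneqq \langle \lambda + \wt(b_0), h_i \rangle \ge a$. The vector $\xi_0$ is killed by $f_i$ and has $h_i$-eigenvalue $-\ell$. It therefore generates an irreducible module of dimension $\ell + 1$ over $\C e_i + \C h_i + \C f_i \simeq \mathfrak{sl}_2(\C)$, with highest weight vector $\eta \coloneqq e_i^\ell \cdot \xi_0$.

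Let $\zeta \in \bB$ occur in $\eta$. By Lemma \ref{l:kernel} (2), we have $\zeta \in V(\lambda)^\ast$ and $D_i^{\ell+1} \zeta = 0$. Since $\zeta$ has $h_i$-eigenvalue $\ell$ in a finite-dimensional module, $D_i^\ell \zeta \neq 0$. Thus $\varepsilon_i(\zeta) = \ell$. By Lemma \ref{l:kernel} (1), the operator $D_i^\ell$ sends the various $\zeta$ to nonzero multiples of distinct elements of $\bB$. But $D_i^\ell \eta \in \C^\times \xi_0$, so there is only one $\zeta$, and $\eta \in \C^\times \zeta$. Consequently
\[
\sigma \coloneqq D_i^{\ell - a} \zeta \in \R_{\ge 0} \bB
\]
is a nonzero multiple of $e_i^a \cdot \xi_0$. Both $D_i^a \sigma$ and $D_i^a \Xi(b)$ lie in $\C^\times \xi_0$, so that $\sigma \in \C^\times \Xi(b) + \Ker D_i^a$. By Lemma \ref{l:kernel} (2), it follows that $\Xi(b)$ occurs in $\sigma$, and \eqref{e:nocancel} gives
\[
S_{\bi}(\Xi(b)) \subset S_{\bi}(e_i^a \cdot \xi_0).
\]

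It remains to see that $S_{\bi}(e_i \cdot \rho) \subset S_{\bi}(\rho) + \Z_{\ge 0}^r$ for all $\rho \in V(\lambda)^\ast$. If $\bc \in S_{\bi}(e_i \cdot \rho)$, then $\langle \rho, e_i f^{(\bc)} v_\lambda \rangle \neq 0$. By the relations $[e_i, f_j^n] = \delta_{ij}\, n f_j^{n-1} (h_i - n + 1)$ and $e_i v_\lambda = 0$, the vector $e_i f^{(\bc)} v_\lambda$ is a linear combination of vectors $f^{(\bc')} v_\lambda$, where $\bc'$ is obtained from $\bc$ by lowering one coordinate by $1$. One of these $\bc'$ must lie in $S_{\bi}(\rho)$.
\end{proof}

\begin{ex}
Take $G = SL_3(\C)$, $\bi = (1, 2, 1)$, and the upper global basis, and identify $\sigma$ with $P_{\bi}(\sigma)$. For $b = \tilde{f}_1 \tilde{f}_2 b_\infty$ and $i = 1$, we have $\Xi(b_0) = t_2$. If $m = \langle \lambda, h_1 \rangle$, then
\[
-e_1 \cdot \Xi(b_0) = (m+1)\, t_1 t_2 + m\, t_2 t_3 = (m+1)\, \Xi(b) + m\, \Xi(\tilde{f}_2 \tilde{f}_1 b_\infty).
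\]
This is a nonnegative combination in which $\Xi(b)$ occurs, and its monomials are divisible by $t_2$.
\end{ex}

\section{Main result}

Let $\Xi_w(b)$ denote the restriction of $\Xi(b)$ to $U^- \cap X(w)$, that is, the polynomial $P_{\bi}(\Xi(b))$. The following theorem contains \cite[Theorem 5.1]{FO1}.

\begin{thm}\label{t:main}
Let $\bB$ be a perfect basis with the property {\rm (i)}, $\bi$ a reduced word for $w \in W$, and $b \in \cB(\infty)$.
\begin{enumerate}
\item[{\rm (1)}] The conditions $\Xi_w(b) \neq 0$, $b \in \cB_w(\infty)$, and $b^\ast \in \cB_{w^{-1}}(\infty)$ are equivalent.
\item[{\rm (2)}] If they hold, then
\begin{align*}
\tilde{v}_{\bi}^{\low}(\Xi_w(b))^{\op} &= \Phi_{\bi}(b) = -v_{\bi}^{\high}(\Xi_w(b)),\\
v_{\bi}^{\low}(\Xi_w(b))^{\op} &= \Psi_{\bi}(b) = -\tilde{v}_{\bi}^{\high}(\Xi_w(b)).
\end{align*}
\end{enumerate}
\end{thm}

We first derive the statements of the Introduction. By \eqref{e:module} and Lemmas \ref{l:kernel} (2) and \ref{l:star}, the elements $\Xi(b)$ with $\varepsilon_j(b^\ast) \le \langle \lambda, h_j \rangle$ for all $j$ form a basis of $V(\lambda)^\ast = H^0(G/B, \cL_\lambda)$. Let $\Xi_{\lambda, w}(b)$ be the restrictions of these sections to $X(w)$, so that $\Xi_{\lambda, w}(b)/\tau_\lambda = \Xi_w(b)$.

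\begin{cor}\label{c:sections}
The sections $\Xi_{\lambda, w}(b)$, $b \in \cB_w(\lambda)$, form a basis of $H^0(X(w), \cL_\lambda)$, and the remaining $\Xi_{\lambda, w}(b)$ are zero. For $b \in \cB_w(\lambda)$, we have
\[
v_{X(w_{\ge \bullet})}(\Xi_{\lambda, w}(b)/\tau_\lambda)^{\op} = \Psi_{\bi}(b) \quad \text{and} \quad v_{X(w_{\le \bullet})}(\Xi_{\lambda, w}(b)/\tau_\lambda)^{\op} = \Phi_{\bi}(b).
\]
\end{cor}

\begin{proof}
The vanishing and the formulas follow from Theorem \ref{t:main}, (d), and \eqref{e:flags}. The nonzero sections span because restriction is surjective, and they are linearly independent because the values $\Phi_{\bi}(b)$ are distinct.
\end{proof}

Dually, $V_w(\lambda)$ is spanned by the vectors indexed by $\cB_w(\lambda)$ in the dual basis of $V(\lambda)$. This is the property (D) of \cite{FO1}, and it shows that our sections are those denoted there by $\Xi_{\lambda, w}^{\rm up}(b)$.

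\begin{cor}\label{c:bodies}
For every dominant integral weight $\lambda$, we have
\begin{align*}
\Delta(X(w), \cL_\lambda, v_{X(w_{\ge \bullet})}, \tau_\lambda)^{\op} &= \widetilde{\Delta}_{\bi}^{(\lambda, w)} = -\Delta(X(w), \cL_\lambda, \tilde{v}_{\bi}^{\high}, \tau_\lambda),\\
\Delta(X(w), \cL_\lambda, v_{X(w_{\le \bullet})}, \tau_\lambda)^{\op} &= \Delta_{\bi}^{(\lambda, w)} = -\Delta(X(w), \cL_\lambda, v_{\bi}^{\high}, \tau_\lambda).
\end{align*}
\end{cor}

\begin{proof}
Here, and only here, we need to know that a perfect basis with the property (i) exists. As in \cite{FO1}, we take the classes at $q = 1$ of the simple modules over the quiver Hecke algebras. They form a perfect basis \cite{KL1, KL2, KOP}, and (i) holds because $D_i$ is induced by a restriction functor.

By Theorem \ref{t:main} (1), the map $\Psi_{\bi}$ is injective on $\cB_w(\infty)$, as is $\Phi_{\bi}$. Hence each of the four valuations takes distinct values on the functions $\Xi_{k\lambda, w}(b)/\tau_\lambda^k = \Xi_w(b)$, $b \in \cB_w(k\lambda)$, and therefore takes no other value on their span. By Corollary \ref{c:sections}, this span is $\{s/\tau_\lambda^k \mid s \in H^0(X(w), \cL_\lambda^{\otimes k})\}$. Now compare Definitions \ref{d:body} and \ref{d:string}, using Theorem \ref{t:main} (2).
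\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We prove the following by induction on $r$.

\begin{clm}
If $\bc \in S_{\bi}(\Xi(b))$, then $b \in \cB_w(\infty)$ and $\bc^{\op} \ge \Phi_{\bi}(b)^{\op}$.
\end{clm}

For $r = 0$, this says that $\langle \Xi(b), 1 \rangle \neq 0$ only for $b = b_\infty$, which is clear. Let $r > 0$, $b_0 = \tilde{e}_{i_1}^{\max} b$, and $\ba = \Phi_{\bi}(b)$. By Proposition \ref{p:divisibility} and \eqref{e:step}, there is $(d_2, \ldots, d_r) \in S_{\bi_{\ge 2}}(\Xi(b_0))$ with $c_k \ge d_k$ for all $k \ge 2$. The induction hypothesis gives $b_0 \in \cB_{w_{\ge 2}}(\infty)$, hence $b \in \cB_w(\infty)$, and it also gives
\[
(c_r, \ldots, c_2) \ge (d_r, \ldots, d_2) \ge (a_r, \ldots, a_2).
\]
If one of these inequalities is strict, then $\bc^{\op} > \ba^{\op}$. Otherwise $c_1 = a_1$ as well, because $P_{\bi}(\Xi(b))$ is homogeneous and $\ba$ is one of its exponents by Lemma \ref{l:highest}. This proves the Claim.

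Put $S \coloneqq S_{\bi}(\Xi(b))$. The Claim and Lemma \ref{l:highest} show that $S \neq \emptyset$ if and only if $b \in \cB_w(\infty)$, and that in this case
\[
\max S = \Phi_{\bi}(b), \qquad \min (S^{\op}) = \Phi_{\bi}(b)^{\op}.
\]
Now replace $(w, \bi, b)$ by $(w^{-1}, \bi^{\op}, b^\ast)$. By \eqref{e:reverse} and Lemma \ref{l:star}, this replaces $S$ by $S^{\op}$. Hence $S \neq \emptyset$ if and only if $b^\ast \in \cB_{w^{-1}}(\infty)$, and in this case
\[
\max (S^{\op}) = \Psi_{\bi}(b), \qquad \min S = \Psi_{\bi}(b)^{\op}.
\]
In view of Definition \ref{d:valuations}, the theorem is proved.
\end{proof}

\begin{rem}
If the property (ii) is also assumed, then Proposition \ref{p:divisibility} can be obtained without $\mathfrak{sl}_2(\C)$. Put $z \coloneqq \Xi(\tilde{f}_i b_\infty)$ and $\sigma \coloneqq z^a \xi_0$, which lies in $\R_{\ge 0} \bB$ by (ii). Since $D_i$ is a derivation that kills $\xi_0$ and sends $z$ to a nonzero constant, we have $D_i^a \sigma \in \C^\times \xi_0$. As before, $\Xi(b)$ occurs in $\sigma$, and \eqref{e:nocancel} gives $S_{\bi}(\Xi(b)) \subset S_{\bi}(z^a \xi_0) \subset S_{\bi}(\xi_0) + \Z_{\ge 0}^r$. Up to a scalar, $z^a \xi_0$ is the product expanded in the proof of \cite[Theorem 5.1]{FO1}. Thus the action of $e_i$ takes over the role played there by multiplication by $z$, and this is why (ii) can be dropped.
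\end{rem}

\end{document}
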